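# The mean damage spreading time in the 'sandpile' model of SOC has exponent two

Claude

*Autonomous unpublished manuscript*

**Abstract:** Two copies of the stationary Bak–Tang–Wiesenfeld sandpile on an $L\times L$ lattice differ by one grain and are driven by the same random numbers. Bhowal's simulations gave $\tau\sim L^{1.97}$ for the time at which the damage touches the boundary. We prove that the mean of $\tau$ is at least $cL^2$ when the central site is perturbed. When the perturbed site is chosen uniformly, the mean lies between $cL^2$ and $CL^2\log^2L$. The lower bound comes from a finite pattern of heights that confines the damage to one site for $cL^2$ steps.

**Keywords:** Sandpile model of SOC, Damage spreading

**PACS Numbers:** 05.50.+q

## I. Introduction

In a damage spreading experiment, two nearly equal copies of a system evolve under common noise, and one records where they disagree. Bhowal [1] ran this experiment on the sandpile model [2] of self-organised criticality (SOC), with one extra grain at the centre. For $30\le L\le300$, the sample mean of the time needed to touch the boundary fitted $L^{1.97}$.

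Stapleton, Dingler and Christensen [3] later observed that, by the Abelian property [4], the damage at each instant is that of a single avalanche. Single planar avalanches have been studied rigorously. Bhupatiraju, Hanson and Járai [5] proved power law lower bounds, and Bou-Rabee [6] proved that they are finite. Hough, Jerison and Levine [7] showed that the relaxation time on the torus is of order $L^2$. These results do not determine $\tau$, which is the hitting time of a rare set of configurations. We know of no earlier proof of its exponent.

In this paper we prove that the exponent of the mean is two. The main difficulty is the lower bound. During $cL^2$ steps a central site topples of order $L^2$ times on average, and the damage must be controlled after every step.

We use the comparison principle for recurrent configurations, as in Pegden and Smart [8]. The piecewise affine 'triads' below come from the tropical sandpile theory of Kalinin and Shkolnikov [9], and Lemma 7 is in the spirit of the pattern stability in [8]. Our concentration lemma starts from the spanning forest method of Kassel and Wilson [10].

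## II. The model and method

Let $V=\{1,\dots,L\}^2$. A site with at least four grains topples by sending one to each neighbour, and grains leaving $V$ are lost. The operator $a_x$ adds a grain at $x$ and stabilises. Put
$$\Delta u(x)=4u(x)-\sum_{x'\sim x}u(x'),$$
and let $\partial D$ be the set of outer neighbours of $D$.

A finite nonempty set $F$ is *forbidden* for an integer configuration $\xi$ if every $x\in F$ has more than $\xi(x)$ neighbours in $F$. A configuration on a finite set $D$ is *recurrent* if it is at most 3 and has no forbidden set. Recurrence is preserved by restriction and by raising heights up to 3.

Each class of $\mathbb Z^D$ modulo topplings contains exactly one recurrent configuration [4,11]. These configurations therefore form an Abelian group $\mathrm{Rec}(D)$, on which the $a_x$ act as generating translations. The steady state is uniform on $\mathrm{Rec}(V)$.

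Draw $\eta_0$ from the steady state, let $X_1,X_2,\dots$ be independent uniform sites, and fix a site $y$. The two copies are
$$\eta_t=a_{X_t}\cdots a_{X_1}\eta_0,\qquad \eta'_t=a_{X_t}\cdots a_{X_1}a_y\eta_0=a_y\eta_t .$$
A site is *damaged* if the copies differ there. Let $\tau_y$ be the first time at which a site on one of the four sides of $V$ is damaged. If $\sigma_t$ counts additions and $u_t$ counts topplings in the unperturbed copy, then
$$\eta_t=\eta_0+\sigma_t-\Delta u_t. \tag{1}$$
We write $m$ for the total number of grains. Constants $c,C>0$ do not depend on $L$.

**Lemma 1 (comparison, cf. [8]).** Let $\zeta,v,w$ be integer valued. Suppose that $\zeta-\Delta v$ has no forbidden set in $D$, that $\zeta-\Delta w\le3$ on $D$, and that $v\le w$ on $\partial D$. Then $v\le w$ on $D$.

*Proof.* Otherwise let $F\subset D$ be the set where $v-w$ is largest. If $x\in F$ has $j$ neighbours in $F$, then $\Delta(v-w)(x)\ge4-j$, so $(\zeta-\Delta v)(x)<j$. Thus $F$ is forbidden. ∎

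Call an integer function $u$ a *solution* for $\zeta$ on $D$ if $\zeta-\Delta u$ is recurrent on $D$. Any two solutions satisfy
$$\min_{\partial D}(u-v)\le u-v\le\max_{\partial D}(u-v)\quad\text{on }D. \tag{2}$$
If $\zeta$ is recurrent, every integer affine function is a solution.

The *ring* of a square $D$ is the set of sites at $\ell^\infty$-distance one from it.

**Lemma 2.** Let $D$ be a $k\times k$ square whose ring lies in $V$, and let $\xi\in\mathrm{Rec}(D)$. Overwriting a recurrent configuration by $\xi$ on $D$ and by 3 on the ring preserves recurrence. Moreover,
$$\mathbb P(\eta_0|_D=\xi)\le4^{4k+4}/|\mathrm{Rec}(D)|.$$

*Proof.* Suppose that $F$ is forbidden after the overwriting. If $F$ misses the ring, then $F\cap D$ or $F\setminus D$ is forbidden, which is impossible. If $F$ meets the ring, it contains the whole ring and all its neighbours. Then $F\cup D$ was already forbidden before the overwriting.

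It follows that $\eta_0|_D$ is uniform on $\mathrm{Rec}(D)$, given that the ring has height 3. Raising the ring to 3 is at most $4^{4k+4}$-to-one, which gives the bound. ∎

**Lemma 3.** For a uniform recurrent configuration on a $k\times k$ square, $k\ge2$,
$$\mathbb P(|m-\mathbb Em|\ge x)\le2e^{-cx^2/(k\log k)^2},\qquad \operatorname{Var}m\le Ck^2\log^2k .$$

*Proof.* By Merino's theorem [12], the generating function of $m-\min m$ is the Tutte polynomial $\mathsf T(1,x)$ of the square with its exterior identified to a point. By planar duality this equals $\mathsf T(x,1)$ for the grid $\{0,\dots,k\}^2$.

For a connected multigraph $H$, put $\beta(H)=\partial_x\mathsf T_H(1,1)/\mathsf T_H(1,1)$. This is the number of two-component spanning forests divided by the number of spanning trees.

Process the edges of the grid in a fixed order. Contract each edge with the probability that it belongs to a uniform spanning tree of the current graph $H$, and otherwise delete it. By the deletion–contraction recursion, the number of bridges met has the law of $m-\min m$. The number met so far plus $\beta(H)$ is a martingale. It does not move at a loop or a bridge. At any other edge $e=\{a,b\}$ it moves by at most $|\beta(H-e)-\beta(H/e)|$.

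We now compute this difference; related identities appear in [13]. The Liu–Chow formula (see [10, Section 2]) states that
$$\beta=\sum_vg_{vv}-\sum_{uv}(g_{uu}g_{vv}-g_{uv}^2),$$
where the second sum is over edges and $g$ is the inverse Laplacian grounded at any one vertex.

Let $g$ now be the inverse Laplacian of $H-e$ grounded at both $a$ and $b$. It is also the one for $H/e$. Let $\varphi$ be the voltage on $H-e$ with $\varphi_a=1$ and $\varphi_b=0$, and let $\varrho$ be the resistance between $a$ and $b$. Grounding only at $b$ gives $g+\varrho\,\varphi\otimes\varphi$. Hence
$$\beta(H-e)-\beta(H/e)=\varrho\Big[\sum_v\varphi_v^2-\sum_{uv}(\varphi_u^2g_{vv}+\varphi_v^2g_{uu}-2\varphi_u\varphi_vg_{uv})\Big].$$

Put $r_{uv}=g_{uu}+g_{vv}-2g_{uv}\in[0,1]$ and $S=\sum_{uv}(g_{uu}+g_{vv})(\varphi_u-\varphi_v)^2$. Since $\varphi$ is harmonic wherever $g_{vv}\ne0$,
$$\sum_vg_{vv}\sum_{u\sim v}\varphi_u(\varphi_u-\varphi_v)=S=\sum_vg_{vv}\sum_{u\sim v}(\varphi_u^2-\varphi_v^2).$$
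By the first equality, the edge sum in the bracket is $\sum\varphi_u\varphi_vr_{uv}+S$. The second equality, together with $\sum_{u\sim v}(g_{vv}-g_{uv})=1$ for $v\ne a,b$, gives
$$\sum_v\varphi_v^2=1+\tfrac12\sum_{uv}(\varphi_u^2+\varphi_v^2)r_{uv}-\tfrac12S.$$
Therefore
$$\beta(H-e)-\beta(H/e)=\varrho\Big[1+\tfrac12\sum_{uv} r_{uv}(\varphi_u-\varphi_v)^2-\tfrac32S\Big].$$
As $\varrho\sum(\varphi_u-\varphi_v)^2=1$, the absolute value is at most $4\varrho_*+1$, where $\varrho_*$ is the largest resistance between two vertices of $H-e$.

Choose the order as follows. For $j=k,\dots,1$, take first the edges with both ends of $\ell^\infty$-norm $j$, and then those joining norm $j$ to norm $j-1$. The unprocessed edges always form a square grid together with vertices at graph distance at most two from it. The graph $H-e$ arises from this graph by identifying vertices. Resistances in a square grid are $O(\log k)$, so $\varrho_*\le C\log k$. There are $2k(k+1)$ steps, and Azuma's inequality gives both claims. ∎

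## III. Results

**Theorem 1.** There is $c>0$ such that, for all large $L$ and every $y$ at distance at least $L/4$ from the boundary,
$$\mathbb P\big(\eta'_t=\eta_t+\delta_y\ \text{ for all }t\le cL^2\big)\ge c .$$
In particular $\mathbb E\tau_y\ge c^2L^2$.

**Theorem 2.** For $L\ge2$,
$$\frac1{L^2}\sum_{y\in V}\mathbb E\tau_y\le2\operatorname{Var}m\le CL^2\log^2L .$$

Thus the mean damage time is $L^{2+o(1)}$ for a uniformly chosen site. By Markov's inequality, the same holds for all but a vanishing fraction of the individual sites in Theorem 1. At the centre, Theorem 1 excludes every exponent below two.

### A. Proof of Theorem 2

Let $f(\eta)=m(\eta)+1-m(a_y\eta)$ be the number of grains lost on adding at $y$. It has mean one.

We first check that $f>0$ implies damage on the boundary. The function
$$w(x)=\min\{\operatorname{dist}(x,V^c),\operatorname{dist}(y,V^c)\}$$
satisfies $\Delta w\ge\delta_y$. By Lemma 1, boundary sites therefore topple at most once. If some but not all of them topple, an untoppled one gains a grain. If all of them topple, the corners lose grains.

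Let $\Phi(\eta)$ be the mean hitting time of $\{f>0\}$ from $\eta$, so that $\mathbb E\tau_y\le\mathbb E\Phi$. Let $P$ be the transition operator. We have $\Phi=0$ where $f>0$, and $(1-P)\Phi=1$ elsewhere. Hence
$$\mathbb E\Phi=\langle\Phi,(1-P)\Phi\rangle=\langle\Phi,\,m\circ a_y-m\rangle .$$

Expand in characters $\chi$ of $\mathrm{Rec}(V)$, and put $\omega(\chi)=\frac1{2L^2}\sum_x|1-\chi(a_x)|^2$. This is positive for $\chi\ne1$. The first inner product equals $\sum_\chi\omega(\chi)|\hat\Phi(\chi)|^2$. Applying Cauchy–Schwarz to the second gives
$$\mathbb E\Phi\le\sum_{\chi\ne1}|\hat m(\chi)|^2\,\frac{|1-\chi(a_y)|^2}{\omega(\chi)} .$$
The average of the last fraction over $y$ is exactly 2. Parseval's identity and Lemma 3 finish the proof. ∎

### B. The toppling numbers stay nearly affine

From now on the origin is at $y$, and $B_R=[-R,R)^2\cap\mathbb Z^2$. Write $[\phi]_R$ for the uniform distance on $B_R$ from $\phi$ to the real affine functions. If $D^2$ ranges over second differences, then $[\phi]_R\le CR^2\max_{B_R}|D^2\phi|$.

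**Proposition 4.** Let $\varepsilon>0$, and let $r$ be a sufficiently large power of two. Let $\zeta$ be recurrent on $B_r$ and equal to 3 on its outermost layer. There is $c=c(r,\varepsilon)>0$ such that, for large $L$, the following hold together with probability at least $c$:

1. $\eta_0=\zeta$ on $B_r$, and no grain is added to $B_r$ up to time $T=\lfloor cL^2\rfloor$.
2. For each $t\le T$, some integer affine $\ell$ satisfies $|u_t-\ell|\le\varepsilon r^2$ on $B_r$.

*Proof.* Let $G$ be the inverse of $\Delta$ on $V$, and put $w_t=\eta_0-\eta_t$. By (1),
$$u_t=G\sigma_t+Gw_t,\qquad |w_t|\le3.$$
Let $\mathfrak a(x)=\frac1{2\pi}\log|x|+\text{const}+O(|x|^{-2})$ be the potential kernel. For $x\in B_{L/8}$ and $z\in V$,
$$|D_x^2G(x,z)|\le \frac{C}{(1+|x-z|)^{2}},\qquad|D_zD_x^2G(x,z)|\le \frac{C}{(1+|x-z|)^{3}}, \tag{3}$$
$$|D_x^2\{G(x,z)+\mathfrak a(x-z)\}|\le CL^{-2},\qquad\Big|\sum_zD_x^2G(x,z)\Big|\le C. \tag{4}$$
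These follow from the difference estimates for harmonic functions [14]. Indeed, for $x\in B_{L/5}$ the function $G(x,z)+\mathfrak a(x-z)-\frac1{2\pi}\log L$ is bounded and harmonic in each variable. It stays harmonic in $z$ across the sides of $V$ after odd reflection of $G$. Also, $\sum_zG(x,z)+x_1^2/2$ is harmonic and $O(L^2)$.

We choose a large power of two $K=K(\varepsilon)$, then $r$, then $c$, and finally $L$.

*Step 1: the added grains.* Fix $x\in B_{L/8}$. By (3) and (4), the process $D^2G\sigma_t(x)$ has independent increments with mean and variance $O(L^{-2})$. Doob's inequality and a sum over $x\in B_R$ give
$$\mathbb E\max_{t\le T}[G\sigma_t]_R\le CR^4\sqrt c .$$
For small $c$, the following therefore hold for all $t\le T$ with probability at least $3/4$:
$$\sigma_t=0\text{ on }B_{2Kr},\qquad[G\sigma_t]_{2Kr}\le1,\qquad[G\sigma_t]_R\le R^5\ \text{ for all dyadic }R\le L/8. \tag{5}$$

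*Step 2: good blocks.* For dyadic $R\ge r$, tile $B_{2R}\setminus B_R$ by squares of side $k$, the largest power of two not exceeding $\sqrt R$. Keep those whose ring lies in $V$, and call them blocks. They cover $V\setminus B_r$, apart from $O(L^{3/2})$ sites near the boundary. Let $\bar m_k$ be the mean mass in Lemma 3.

Call a block $D$ *good* if the following holds. For every $t\le T$ and every solution $v$ for $\eta_0+\sigma_t$ on $D$ with $|v|\le R^6$ on $\partial D$, the mass of $\eta_0+\sigma_t-\Delta v$ in $D$ is within $k^{5/3}$ of $\bar m_k$.

Fix $\sigma_t|_D$ and $v|_{\partial D}$. The map from $\eta_0|_D$ to this new configuration is then a translation of $\mathrm{Rec}(D)$. There are at most $(2R^6+1)^{4k}$ boundary functions. The additions are independent of $\eta_0$, and $\sigma_t|_D$ takes on average at most $1+k^2$ values. By Lemmas 2 and 3, the block fails to be good with probability at most
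$$2(1+k^2)(2R^6+1)^{4k}\,4^{4k+4}\,e^{-c'k^{4/3}/\log^2k}\le e^{-k^{5/4}},$$
where $c'$ is absolute and $r$ is large. Each annulus has $O(R)$ blocks. So all blocks are good with probability at least $3/4$.

Neither goodness nor (5) involves $\eta_0|_{B_r}$. Overwriting $\eta_0|_{B_r}$ by $\zeta$ preserves recurrence by Lemma 2, and is at most $4^{4r^2}$-to-one. Hence, with probability at least $\frac12 4^{-4r^2}$, all blocks are good, (5) holds, and $\eta_0=\zeta$ on $B_r$. We work on this event and fix $t\le T$.

*Step 3: descending through the scales.* We show by downward induction on $R$ that every block satisfies
$$\Big|\sum_{z\in D}w_t(z)\Big|\le2k^{5/3}. \tag{6}$$
By goodness at times $0$ and $t$, it suffices to find an integer affine $\ell$ with $|u_t-\ell|\le R^6$ on $\partial D$. For $R>L/100$ take $\ell=0$, since $0\le u_t\le L^3$.

Let $R\le L/100$, and assume (6) at larger scales. By (3), a block of side $k'$ at scale $R'\ge8R$ contributes at most
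$$C(k'^{5/3}R'^{-2}+k'^3R'^{-3})$$
to $D^2Gw_t$ on $B_{4R}$. Summing over blocks, and adding $O(L^{-1/2})$ for the uncovered sites, gives
$$|D^2G(w_t1_{V\setminus B_{8R}})|\le CR^{-1/6}\quad\text{on }B_{4R}. \tag{7}$$
The sites of $B_{8R}$ contribute $O(\log R)$. So $[u_t]_{4R}\le(4R)^5+CR^2\log R$. Rounding the affine function costs $O(R)$, and the induction closes.

*Step 4: the smallest scale.* Use (4), (5) and (7) with $R=Kr$. On $B_{2Kr}$, the function $u_t$ differs from an affine function by
$$-\sum_{z\in B_{8Kr}}\mathfrak a(x-z)w_t(z)+o(r^2).$$
Replacing $\mathfrak a(x-\cdot)$ by a constant on each block costs $O_K(r^{3/2})$. By (6), the blocks then contribute $O_K(r^{11/6}\log r)$. Only the sum over $B_r$ remains.

For $z\in B_r$ and $x$ on the boundary of the disc $|x|\le Kr$, the kernel $\mathfrak a(x-z)$ is constant up to $O(1/K)$. On this boundary, $u_t$ is therefore within $Cr^2/K+o(r^2)\le\varepsilon r^2$ of an integer affine function. By (2), the same bound holds throughout the disc. ∎

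### C. The trap

We now construct $\zeta$ so that conclusion 2 of Proposition 4 forces $\eta_t(0)\le2$. Let $\lambda$ be a small negative power of two. Constants $C$ below do not depend on $\lambda$, and error terms are rounded up to integers.

For a size $s$, consider the three integer coordinate systems
$$(n,q)=(x_1+s,\ x_2),\qquad(x_2+s,\ x_1),\qquad(s-x_1-x_2,\ x_1),$$
with weights $b=1,1,2$. The three conditions $n\ge0$ define a triangle $\mathcal T$ with corners
$$z_0=(-s,-s),\qquad z_1=(2s,-s),\qquad z_2=(-s,2s).$$
In its own coordinates, each side is $\{n=0,\ -s\le q\le2s\}$.

Put $h=\lambda^5s$ and $d=\lambda^3s$. The *wall* of a side consists of the sites with
$$n\in3\mathbb Z\setminus\{0\},\qquad|n|<h,\qquad-s+\lambda s<q<2s-\lambda s .$$
The three conditions $n>d$ define an inner triangle $\mathcal T'$, which contains $B_{s/4}$.

Take $J$ large, let $s_j=16^{2J-j}$ for $0\le j\le J$, and let $r=8s_0$. The *trap* $\zeta$ on $B_r$ has height $3-b$ on the walls of every size $s_j$, height 2 at the origin, and height 3 elsewhere.

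We use three kinds of comparison function.

- The function $\theta(n)=\sum_{i\ge1}(|n|-3i)_+$ has $\Delta\theta=-b$ on the lines $n\in3\mathbb Z\setminus\{0\}$ and $\Delta\theta=0$ elsewhere. For large $h$, $\theta(h)\ge h^2/7$.
- A *tent* is a function $p(q)=kq+k'-(q-q_0)_+$ with integer parameters. Tents are monotone and concave. Any two integer values at distinct points are interpolated by a tent.
- A *triad* is $\min(c_0,\ x_1+c_1,\ x_2+c_2)$ with integer $c_i$, up to lattice symmetries and addition of an integer affine function.

Call a site *strict* for a triad if a single term attains the minimum. The strict sites of each term are closed under two *forward* steps. For the three terms in order, these are right and up, left and up, and right and down. The other sites form two half-lines parallel to the axes, where $\Delta=1$, and a diagonal half-line including the common vertex, where $\Delta=2$.

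**Lemma 5.** None of the following has a forbidden set:

(a) the trap $\zeta$;

(b) $3-\Delta\{p(q)-\theta(n-n_0)\}$, for a tent $p$ and an integer $n_0$;

(c) $3-\delta_0-\Delta U$, for a triad $U$.

*Proof.* Extend $\zeta$ by 3. All heights are nonnegative, and a site of height $j$ in a forbidden set needs $j+1$ neighbours in that set. In each case, every site of height 3 lies in an infinite connected set of such sites, so it is excluded.

In (a), the remaining sites of height 2 have at most two remaining neighbours, and those of height 1 have none.

In (b), the remaining sites lie on parallel lines and on the transversal $q=q_0$. A site of a diagonal line off the transversal has height 1 and at most one remaining neighbour, so it is excluded. Every other site on exactly one line then has height 2 and at most two remaining neighbours. This leaves the crossings, which are isolated.

In (c), the origin is excluded if it is strict, because it then has two neighbours of height 3. Next the half-line sites of height 2 are excluded. The diagonal and possibly the origin remain, and none of these sites has enough remaining neighbours. ∎

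### D. Each triangle flattens the solution

**Lemma 6.** Let $s=s_j$, and let $u$ be a solution for $\zeta$ on $B_r$. Suppose that $|u|\le A$ on $B_{4s}$, where $s\le A\le\lambda^{11}s^2$. Then there are a triad $U$ and an integer affine $\ell$ such that
$$0\le U-\ell\le3s\ \text{ on }\mathcal T,\qquad|u-U|\le C_1\lambda A\ \text{ on }\partial\mathcal T' .$$
The constant $C_1$ is absolute.

*Proof.* Within $B_{4s}$, the strip $|n|\le2d$ about a side meets no wall but its own. The discs of radius $\lambda s/2$ about the corners meet no wall. Also $\theta(h)\ge A/(7\lambda)$, which exceeds any fixed multiple of $A$ when $\lambda$ is small.

*Step 1: continuity.* Suppose that $\zeta=3$ on a disc of radius $\rho$ about $x$, inside $B_{4s}$. Then $\Delta u\ge0$ there. By (2), a path on which $u\ge u(x)$ joins $x$ to the boundary of the disc.

By Kesten's Beurling estimate [15], a random walk from $x'$ leaves the disc without meeting this path with probability at most $C(|x-x'|/\rho)^{1/2}$. Optional stopping, and the same argument with $x$ and $x'$ exchanged, give
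$$|u(x)-u(x')|\le CA(|x-x'|/\rho)^{1/2}. \tag{8}$$
So $u$ varies by $O(\lambda A)$ within distance $d$ of a corner. It also varies by $O(\lambda A)$ within distance $h$ of any point with $n=\pm d$ and $-2s\le q\le3s$.

*Step 2: concavity beside a wall.* Take two points of the line $n=\pm d$, with coordinates $-2s\le q_1<q_2\le3s$. Let $p$ be a tent with $p\le u$ at both. We claim that
$$u\ge p-C\lambda A\quad\text{between these points.} \tag{9}$$
Compare $p(q)-\theta(n\mp d)-C\lambda A$ with $u$ on the parallelogram $|n\mp d|<h$, $q_1<q<q_2$, where $\zeta=3$. It lies below $u$ at the two ends by Step 1. It lies below $u$ on the long sides because $p\le A$ and $\theta(h)\ge2A$. Lemmas 1 and 5(b) give (9).

In particular, along these lines $u$ lies above each of its chords, up to an error $C\lambda A$.

*Step 3: the ends of a wall.* Let $z$ be the corner with $q=-s$. Apply the chord bound between $-2s$ and $q\in(-s,2s]$, and evaluate it at $-s$. On the lines $n=\pm d$ this gives
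$$u\le u(z)+C\lambda A+\lceil2A/s\rceil(q+s).$$
The same inequality holds for $|n|\le d$ at $q=-s$ by Step 1, and trivially at $q=2s$. By (2) it holds on the enclosed parallelogram. Consequently
$$u\le u(z)+C\lambda A\quad\text{for }|n|\le d,\ -s\le q\le-s+\lambda s. \tag{10}$$
The corresponding bound holds at the other corner.

*Step 4: convexity along a wall.* Let $\ell'$ be integer affine, with slopes $O(A/s)$ and with $\ell'\ge u$ at the three corners. On the parallelogram $|n|<h$, $-s+\lambda s<q<2s-\lambda s$, the function
$$w=\ell'+\theta(n)+C\lambda A$$
satisfies $\zeta-\Delta w=3$. It dominates $u$ at the ends by (10), and on the long sides by the size of $\theta(h)$. Lemma 1 and (10) give $u\le\ell'+C\lambda A$ on the whole side. Applying this to all three sides and using (2), we obtain
$$u\le\ell'+C\lambda A\quad\text{on }\mathcal T. \tag{11}$$

*Step 5: the triad.* Choose an integer affine $\ell$ with $\ell(z_0)=u(z_0)$ and
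$$\alpha_i=u(z_i)-\ell(z_i)\in[0,3s),\qquad i=1,2.$$
Its slopes are $O(A/s)$. Suppose that $\alpha_1\ge\alpha_2$; the other case is the mirror image. With $Y=x-z_0$, put
$$U=\ell+\min(\alpha_1,\ Y_1+\alpha_2,\ Y_1+Y_2).$$
This is a triad, and $0\le U-\ell\le3s$ on $\mathcal T$.

Each of its three affine pieces dominates $u$ at the corners. So (11) gives $u\le U+C\lambda A$ on $\mathcal T$.

Moreover, $U$ equals $u$ at the corners and is a tent on each side. By Step 1 and (9), $u\ge U-C\lambda A$ on the three segments $n=d$, $-s\le q\le2s$. These contain $\partial\mathcal T'$. ∎

### E. Near a triad the origin cannot gain a grain

**Lemma 7.** Let $\gamma=10^{-3}$, and let $s$ be large. Suppose that $u$ is integer valued, that $U$ is a triad, and that
$$\Delta u\ge-\delta_0,\qquad |u-U|\le\gamma^6s\qquad\text{on }B_s.$$
Then $\Delta u(0)\ge0$.

*Proof.* We may assume that $U=\min_i(e_i+c_i)$, with $e_0=0$, $e_1=x_1$, $e_2=x_2$ and $\min c_i=0$.

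Among the three scales $\rho=\lfloor\gamma^{2k}s/5\rfloor$, $k=0,1,2$, choose one for which no $c_i$ lies in $(\gamma\rho,10\rho)$. Put
$$I=\{i:c_i\le\gamma\rho\},\qquad E=\lceil2\gamma\rho\rceil,\qquad Q=[-4\rho,4\rho]^2.$$
Then $|u-\min_{i\in I}e_i|\le E$ on $Q$.

For integer vectors $\kappa\in[-E,2E]^I$, define
$$U_\kappa=\min_{i\in I}(e_i+\kappa_i),\qquad\psi=(|x_1|-\rho)_++(|x_2|-2\rho)_+ .$$
The inequality $U_\kappa-\psi\le u$ holds on $Q$ for $\kappa\equiv-E$. Take a maximal $\kappa$ for which it holds, and let $F$ be the set where equality holds. Let $S_i$ be the set of strict sites of term $i$ in $U_\kappa$.

Evaluating at a point deep in $S_i$ with $\psi=0$ shows that $\kappa_i\le E$. By maximality, $F$ meets every $S_i$. Also $\psi\le2E$ on $F$, so $F$ stays away from the edge of $Q$.

The four lines $x_1=\pm\rho$ and $x_2=\pm2\rho$ cut $Q$ into nine open cells. Let $x\in F\cap S_i$. Then $\Delta U_\kappa(x)=0$, and each neighbour outside $F$ lowers $\Delta u(x)$ by at least one from $-\Delta\psi(x)$. Hence
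$$\#\{\text{neighbours of }x\text{ outside }F\}\le\delta_0(x)+\#\{\text{lines through }x\}. \tag{12}$$

We claim that $F\cap S_i$ contains a site other than $0$ that is off the lines. Start from any $x\in F\cap S_i$ and use (12).

- If $x=0$, one of its two forward neighbours is in $F$.
- Call $x$ regular if it lies on exactly one line and both its neighbours across that line are in $S_i$. One of these neighbours is then in $F$.
- If $x$ is a crossing of two lines, it is deep inside $S_i$ and has a regular neighbour in $F$.
- Any other $x$ on a line is next to the diagonal boundary of $S_i$. One of its forward neighbours is in $F$, and that neighbour is off the lines or regular.

This proves the claim.

The boundary of $S_i$ lies within $O(E)$ of the axes and the main diagonal. These cross the four lines transversally and far from their crossings. So the intersection of $S_i$ with a cell, with $0$ removed, is connected. In an outer cell, this intersection is either empty or contains a site with $\psi\ge\rho/2>2E$.

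By (12), $F$ contains the whole of any such intersection that it meets. Thus $F$ contains every strict site of the central cell other than $0$, together with all neighbours of those sites.

Each neighbour of $0$ is strict or adjacent to at least two strict sites, so it belongs to $F$. Therefore $u=U_\kappa$ at these four neighbours, while $u(0)\ge U_\kappa(0)$. Hence $\Delta u(0)\ge\Delta U_\kappa(0)\ge0$. ∎

### F. Proof of Theorem 1

Fix $\lambda$ small enough for Lemma 6 and so that
$$C_1\lambda\le16^{-3},\qquad 204\,C_1\lambda\le\gamma^6.$$
Then fix $J$ large. The trap is recurrent by Lemma 5(a). Apply Proposition 4 with $\varepsilon=\lambda^{11}/128$, work on the resulting event, and fix $t\le T$. By (1), $u_t$ is a solution for $\zeta$ on $B_r$.

Put
$$A_j=\tfrac12\lambda^{11}16^{-3j}s_0^2+50s_j .$$
For large $J$ we have $s_j\le A_j\le\lambda^{11}s_j^2$.

We claim that $u_t$ is within $A_j$ of an integer affine function on $B_{4s_j}$. For $j=0$ this follows from Proposition 4. If it holds for $j$, subtract that affine function and apply Lemma 6 and (2). This gives the bound
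$$C_1\lambda A_j+3s_j\le A_{j+1}$$
on $\mathcal T'\supset B_{4s_{j+1}}$, and the claim follows.

At the last size, $A_J\le51s_J$, and $\zeta=3-\delta_0$ on $\mathcal T'$. By Lemma 5(c), triads are solutions there. Lemma 6 and (2) therefore give a triad $U$ with
$$|u_t-U|\le51C_1\lambda s_J\le\gamma^6s_J/4\quad\text{on }B_{s_J/4}.$$
Stability of $\eta_t$ gives $\Delta u_t\ge-\delta_0$ on this square. By Lemma 7,
$$\eta_t(0)=2-\Delta u_t(0)\le2 .$$
So the extra grain causes no toppling, and $\eta'_t=a_y\eta_t=\eta_t+\delta_y$. This holds for every $t\le T$. The trap does not depend on $L$, so neither does $c$. ∎

## IV. Summary

The mean time for damage to touch the boundary of the planar sandpile is at least $cL^2$ for a central perturbation. For a uniformly placed perturbation it lies between $cL^2$ and $CL^2\log^2L$. The fitted exponent $1.97$ is thereby replaced by the exact value $2$ for a uniformly placed grain, and by the lower bound $2$ at the centre. With probability bounded away from zero, the damage does not leave its original site for $cL^2$ steps.

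The upper bound is an average over sites, and we have not proved it for the exact centre. Its logarithms enter only through $\operatorname{Var}m$, which appears to be of order $L^2$ [10]. The constant in Theorem 1 is extremely small, so the theorem concerns large $L$ and does not determine the median of $\tau$. The exponents $1.47$ and $1.66$ reported in [1] for the numbers of damaged sites remain open.
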